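\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\et}{\quad\mbox{and}\quad}

\begin{document}

\title[Optimal bounds for convergents in a Cantor set]%
{Optimal bounds for numbers\\ with almost all convergents in a Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy and Schleischitz showed that every missing digit set $C$ contains
Liouville numbers whose convergents $p_n/q_n$ eventually lie in $C$ and
achieve a prescribed error $\Psi(q_n)$, up to a factor of order
$q_n^{(1+\epsilon)q_n}$. We reduce this factor to a fixed power of $q_n$
whenever $\Psi(q)\le q^{-2}$. When $\Psi$ decays fast, we reduce it to
$(n\log^2n)^{1/\delta}$, where $\delta$ is the dimension of $C$. We prove
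that this last order is best possible for the middle third Cantor set, and
more generally when the base is a prime power or only two digits are
allowed. We also answer a question of Roy and Schleischitz in the case of
rapidly growing denominators.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Fix a base $b\ge3$ and a set of digits $D\subset\{0,1,\dots,b-1\}$ of
cardinality $a$ with $2\le a<b$. The points of $[0,1]$ that can be written
in base $b$ with digits from $D$ form a Cantor set $C$ of Hausdorff
dimension $\delta=\log a/\log b$. For the middle third set, where $b=3$ and
$D=\{0,2\}$, K.~Mahler \cite{Ma} raised the problem of approximating the
points of $C$ by rationals inside $C$ and by rationals outside $C$. Points of
$C$ with a prescribed order of approximation were found by J.~Levesley,
C.~Salp and S.~Velani \cite{LSV} and by Y.~Bugeaud \cite{Bu}, but these
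constructions place only some of the convergents in $C$. In answer to a
question of L.~Fishman and D.~Simmons \cite[\S2.1]{FS}, D.~Roy and
J.~Schleischitz \cite[Theorem 1.1]{RS} obtained, for each $\epsilon>0$ and
each $\Psi\colon\bN\to(0,1]$, a number $\xi\in C$ such that all but finitely
many of its convergents $p/q$ belong to $C$ and satisfy
\begin{equation}\label{eq:RS}
 \min\{\Psi(q),q^{-q}\}>\Big|\xi-\frac pq\Big|
 >c\,q^{-(1+\epsilon)q}\,\Psi(q),
\end{equation}
with $c=c(b,\epsilon)>0$.

One would like to replace $q^{-(1+\epsilon)q}$ by a constant. Our main result
shows that this is impossible in general, and gives the correct factor for
rapidly decaying $\Psi$. In its statement, $p_n/q_n$ is the $n$-th convergent
of $\xi$, and
\[
 \omega_n=\big(n\log^2(n+1)\big)^{-1/\delta}\qquad(n\ge1).
\]

\begin{theorem}\label{main}
There are positive constants $c_1,c_2,c_3,\kappa,\lambda$, depending only on
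$b$ and $D$, such that the following holds for every function
$\Psi\colon\bN\to(0,1]$.
\begin{itemize}
\item[(i)] If $\Psi(q)\le q^{-2}$ for all $q$, then there is an irrational
$\xi\in C$ whose convergents with $q_n\ge c_1$ lie in $C$ and satisfy
\[
 \Psi(q_n)>\Big|\xi-\frac{p_n}{q_n}\Big|>c_2\,q_n^{-\kappa}\,\Psi(q_n).
\]
\item[(ii)] If $\Psi(q)\le\exp(-q^\lambda)$ for all $q$, then there is an
irrational $\xi\in C$ whose convergents with $q_n\ge c_1$ lie in $C$ and
satisfy
\[
 \Psi(q_n)>\Big|\xi-\frac{p_n}{q_n}\Big|>c_2\,\omega_n\,\Psi(q_n).
\]
\item[(iii)] Suppose that the elements of $D$ are pairwise incongruent modulo
some prime power dividing $b$. Then there is a positive decreasing function
$\Psi^*\le\Psi$ such that no irrational $\xi\in C$ satisfies
\begin{equation}\label{eq:impossible}
 \Psi^*(q_n)>\Big|\xi-\frac{p_n}{q_n}\Big|>c_3\,\omega_n\,\Psi^*(q_n)
\end{equation}
for all large $n$.
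\end{itemize}
\end{theorem}

Part (i), applied to $\min\{\Psi(q),q^{-q}\}$, implies \eqref{eq:RS}. Applied
to $q^{-2}$, it shows that every $C$ contains irrational numbers which are
not Liouville numbers and have almost all their convergents in $C$. In part
(ii), the denominators grow so fast that $1/\omega_n$ is eventually smaller
than any fixed iterate of the logarithm at $q_n$. The hypothesis of (iii)
holds whenever $b$ is a prime power, and whenever $a=2$. In these cases, which
include the middle third set, part (ii) is optimal up to the value of $c_2$.

Two points remain open. We do not know the optimal factor when $\Psi(q)$ lies
between $\exp(-q^\lambda)$ and $q^{-2}$, and we do not know whether the
hypothesis on $D$ can be dropped from (iii).

The proof of (i) uses the recursion that defines characteristic Sturmian
words. For the digits $0$ and $b-1$, the resulting continued fractions go back
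to P.~E.~B\"ohmer \cite{Bo} (see also \cite{AD} and
\cite[Theorem 2.2]{BL}), and in that case (i) follows easily from his formula.
We reach arbitrary digits by starting from a pair of fractions found in
\cite{RS}. The main novelty lies in (ii) and (iii). For (ii), we keep from
\cite{RS} the principle that $q_{n+1}/q_{n-1}$ should be an integer congruent
to $1$ modulo $q_n$. We combine it with factorizations of $X^k-1$ which let us
start modifying a periodic expansion at any sufficiently remote place.

Motivated by parametric geometry of numbers, Roy and Schleischitz also ask
whether the denominators of the convergents of an arbitrary irrational number
can be matched, up to a bounded factor, by those of a point of $C$. They
single out the case of fast growth, which our method settles.

\begin{theorem}\label{param}
Let $\theta$ be an irrational number whose convergents have denominators
$Q_n$ with $Q_{n+1}\ge\exp(Q_n^{\lambda+1})$ for all large $n$. Then there are
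an irrational $\xi\in C$ and a constant $c>1$ such that the denominator of
each convergent of either number is within a factor $c$ of the denominator of
a convergent of the other.
\end{theorem}

\section{Proof of part (i)}

Put $d_1=\min D$, $d_2=\max D$ and $u=d_2-d_1$. All words are on the alphabet
$D$. For a finite word $w$, we write $|w|$ for its length, $(w)_b$ for the
integer that it represents, and $\overline w$ for the infinite word
$ww\cdots$. Implied constants depend only on $b$ and $D$. We set
$S_k(X)=1+X+\dots+X^{k-1}$. Since $S_{jk}(X)=S_j(X)S_k(X^j)$, we have, for
positive integers $y,M,e,k$,
\begin{equation}\label{eq:div}
 y^M\equiv1 \bmod e\et eM\mid k\quad\Longrightarrow\quad e\mid S_k(y).
\end{equation}

We use standard facts on continued fractions \cite[Chapter I]{Sc}. The
convergents of an irrational number $\xi$ satisfy
$p_nq_{n-1}-p_{n-1}q_n=(-1)^{n-1}$ and
\begin{equation}\label{eq:cf}
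 \frac1{2q_nq_{n+1}}<(-1)^n\Big(\xi-\frac{p_n}{q_n}\Big)<\frac1{q_nq_{n+1}}.
\end{equation}
Call $p/q$ and $p'/q'$ \emph{adjacent} if $|pq'-p'q|=1$. Let
$(p_i/q_i)_{i\ge0}$ be a sequence with strictly increasing denominators, whose
consecutive terms are adjacent and whose successive differences alternate in
sign. Then it is a tail of the sequence of convergents of its limit. Indeed,
$p_0/q_0$ is the penultimate convergent in one of the two continued fraction
expansions of $p_1/q_1$, and $(p_{i+1},q_{i+1})-(p_{i-1},q_{i-1})$ is a
positive integer multiple of $(p_i,q_i)$ for each $i\ge1$. In this section and
the next, the index $i$ refers to such a tail.

For a fixed word $v$ of length $m$ and any non-empty word $w$, we write
\begin{equation}\label{eq:x}
 x(w)=(0.v\,\overline w)_b=\frac{(v)_b(b^{|w|}-1)+(w)_b}{b^m(b^{|w|}-1)}.
\end{equation}
The word $v$ is provided by the next lemma, which is essentially the first
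step of the construction in \cite{RS}.

\begin{lemma}\label{start}
There are an integer $m\ge1$ and arbitrarily large integers $k$ with the
following property. Let $v=d_1^m$ and $w_0=(d_2d_1^m)^k$, and let $w_1$ be
obtained from $w_0$ by changing its last letter to $d_2$. Then
$x(w_0)=p_0/q_0$ and $x(w_1)=p_1/q_1$ are adjacent, $q_0<q_1$,
$b^{|w_1|}\le q_1^2$, and each of $q_0,q_1$ has an odd prime factor.
\end{lemma}

\begin{proof}
Write $u=u_1u_2$, where $u_2$ is the largest divisor of $u$ prime to $b$, and
fix a prime $\ell>b$. Choose $m\ge1$ such that $u_1\mid b^m$ and
$B=b^{m+1}\equiv1\bmod \ell u_2^2(b-1)^2$. With $S=(B-1)/(b-1)$, we have
\[
 x(w_0)=\frac{d_1S+u}{B-1}=\frac{p_0}{q_0},\qquad
 p_0=\frac{d_1S}{u_2}+u_1,\quad q_0=\frac{(b-1)S}{u_2}.
\]
Each prime factor of $q_0$ divides $S/u_2$ but not $u_1$. So this fraction is
reduced, and $\ell\mid q_0$. By \eqref{eq:x}, we have
$x(w_1)-x(w_0)=1/(q_0q_1)$ with $q_1=b^mS_k(B)/u_1$. As
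$S_k(B)\equiv k\bmod q_0$, the condition $p_0q_1\equiv-1\bmod q_0$ defines an
invertible class of integers $k$ modulo $q_0$. Take any odd $k\ge3$ in that
class. Then $x(w_1)=p_1/q_1$ with $p_1=(p_0q_1+1)/q_0$, and $S_k(B)$ is an odd
divisor of $q_1$ larger than $B^{k-1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (i)}]
Fix $v,w_0,w_1$ as in the lemma. Let $\ux(w)\in\bZ^2$ consist of the numerator
and the denominator on the right of \eqref{eq:x}. Then
\[
 \ux(ww')=b^{|w'|}\ux(w)+\ux(w').
\]
Write $\ux(w_i)=g_i(p_i,q_i)$ for $i=0,1$. Let $g$ be the largest divisor of
$g_0g_1$ prime to $b$, so that $g_0$ and $g_1$ divide $b^mg$. Put
$\kappa=g\varphi(g)$, where $\varphi$ is Euler's function.

For $i\ge1$, we define $w_{i+1}=w_i^{k_i}w_{i-1}$, where $k_i$ is a positive
multiple of $\kappa$, and we set $g_{i+1}=g_{i-1}$. All lengths $N_i=|w_i|$
are at least $m$. So, by \eqref{eq:div}, the number
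\[
 \nu_i=b^{N_{i-1}}S_{k_i}(b^{N_i})\,g_i/g_{i-1}
\]
is a positive integer. By induction, we obtain
\[
 \ux(w_{i+1})=g_{i+1}(p_{i+1},q_{i+1}),\qquad
 (p_{i+1},q_{i+1})=\nu_i(p_i,q_i)+(p_{i-1},q_{i-1}).
\]
Thus the fractions $p_i/q_i=x(w_i)\in C$ are consecutive convergents of a
number $\xi\in C$, and $q_i\asymp b^{N_i}$.

At each step, choose $k_i$ minimal with $q_iq_{i+1}\ge1/\Psi(q_i)$. If
$k_i>\kappa$, minimality gives $q_iq_{i+1}\ll q_i^\kappa/\Psi(q_i)$. If
$k_i=\kappa$, then
$q_iq_{i+1}\ll q_i^{\kappa+1}q_{i-1}\le q_i^\kappa/\Psi(q_i)$. The conclusion
follows from \eqref{eq:cf}.
\end{proof}

If $D$ contains $\{0,1\}$, the same proof works with $v$ empty, $w_0=0$,
$w_1=1$ and $\kappa=b-1$. If $D$ contains $\{0,b-1\}$, it works with $v$
empty, $w_0=0$, $w_1=0d_2$ and $\kappa=1$. In both cases, every convergent of
$\xi$ lies in $C$.

\section{Proof of part (ii) and of Theorem \ref{param}}

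We begin by factoring $S_k$ so that one factor has a prescribed degree.

\begin{lemma}\label{poly}
For each odd prime $\ell$, there is a constant $c(\ell)$ with the following
property. Let $q\ge2$ and $B,e,H\ge1$ be integers with $\ell\nmid q$ and
$\gcd(e,qB)=1$. For each odd integer $T\ge(qeH)^{c(\ell)}$, there are an
integer $k\le2T$ and a factorization $S_k=PQ$ in $\bZ[X]$ such that
\begin{itemize}
\item[(a)] $P$ has coefficients in $\{0,1\}$, $P(0)=1$, and the exponents of
its monomials differ pairwise by at least $H$;
\item[(b)] $Q(1)\equiv1\bmod q$ and $e\mid Q(B)$;
\item[(c)] $\deg P=k-T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be the largest divisor of $\varphi(e)$ prime to $q$. Put $\Delta=2q$
and $A=\Delta\varphi(e)/M$, so that $A$ and $\Delta$ have the same prime
factors.

\emph{Step 1: conditions (a) and (b).} For $s\ge1$ and integers
$H\le n_0\le n_1\le\dots\le n_{2s+1}$ with each $n_j$ prime to $\Delta$,
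consider
\[
 P=(1+X^{n_0})\,S_A(X^{2n_1})\prod_{i=0}^{2s-1}\big(1+X^{2^{i+1}An_{i+2}}\big).
\]
The factor involving $n_j$ is a polynomial in $X^{\alpha n_j}$, where $\alpha$
is the value at $1$ of the product of the preceding factors. That product has
degree at most $(\alpha-1)n_j\le\alpha n_j-H$. This gives (a).

Let $n$ be a common multiple of the $n_j$ which is prime to $\Delta$. If each
$n_j$ is replaced by $n$, the product telescopes to $S_{P(1)}(X^n)$, where
$P(1)=2^{2s+1}A$. Since $S_f(X)$ divides $S_f(X^g)$ when $\gcd(f,g)=1$, it
follows that $P$ divides $S_{P(1)}(X^n)$. Suppose that
\begin{equation}\label{eq:k}
 k=2^{2s+1}Ank'\quad\text{with}\quad eM\mid k'\et nk'\equiv1\bmod q.
\end{equation}
Then $Q=S_k/P$ is a multiple of $S_{k'}(X^{P(1)n})$ in $\bZ[X]$, and
$Q(1)=nk'$. As $\varphi(e)\mid AM$, condition (b) follows from \eqref{eq:div}.

\emph{Step 2: the available degrees.} Put
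\[
 F=1+\Delta(H+A+2\ell),\qquad
 \Lambda=\prod_{j=0}^{2\ell-1}(F+j\Delta),\qquad V=F^2\Lambda eMq.
\]
Let $s$ be the largest integer for which $W_0=T/(2A(4\ell^2)^s)$ is at least
$20V$. Then $W_0<80\ell^2V$. Both $A$ and $V$ are bounded by a power of $qeH$
with exponent depending only on $\ell$. So, for a suitable $c(\ell)$, we have
$\ell^s\ge200\ell^2V$. Put $U=2A(4\ell)^s$ and $R=S_s(2\ell)$, and note that
$T=U\ell^sW_0$.

Since $T$ is odd, the Chinese remainder theorem provides
$n_0\in[H,H+2\Delta)$ such that $n_0$ and $(T+n_0)/2$ are integers prime to
$\Delta$. Choose $n_1\in[n_0,n_0+A\Delta)$ with
\begin{equation}\label{eq:n1}
 (A-1)n_1\equiv A\big(4^s-R(1+2^s)\big)-(T+n_0)/2 \mod A\Delta.
\end{equation}
Then $n_1$ is prime to $\Delta$, and $n_1\le F$. For $0\le i<s$, we take
\[
 n_{2+i}=\ell^i(F+j_i\Delta)\et n_{2+s+i}=h\ell^i(F+j_i'\Delta),
\]
with integers $0\le j_i,j_i'<2\ell$ and $h\equiv1\bmod\Delta$ satisfying
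$\frac34\ell^s<h\le\ell^s$. The factors of $\Lambda$ lie in $[F,2F]$, so the
sequence $(n_j)$ meets the requirements of Step 1. We find
$\deg P=\Theta(h)+2A\Delta y$, where
\begin{gather*}
 \Theta(h)=n_0+2(A-1)n_1+2AFR(1+2^sh),\\
 y=\sum_{i<s}(2\ell)^ij_i+2^sh\sum_{i<s}(2\ell)^ij_i'.
\end{gather*}
As $2^sh\le(2\ell)^s$, the number $y$ can be any integer in $[0,h(4\ell)^s)$.
Hence $\deg P-\Theta(h)$ can be any multiple of $2A\Delta$ in $[0,\Delta Uh)$.

\emph{Step 3: the choice of $k$.} The interval $[\frac65W_0,\frac54W_0]$ has
length at least $V$. So it contains a multiple $W$ of $n_0n_1\Lambda eM$ with
$\ell^sW\equiv1\bmod q$. For each $h$ as above, $k=UhW$ has the form
\eqref{eq:k} with $n=\ell^shn_0n_1\Lambda$, and $k\le\frac54T$. It remains to
choose $h$ so that
\[
 f(h)=UhW-T-\Theta(h)
\]
is a multiple of $2A\Delta$ in $[0,\Delta Uh)$. The divisibility holds for
every $h\equiv1\bmod\Delta$, by \eqref{eq:n1} and because
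$UhW\equiv2^{2s+1}A\bmod 2A\Delta$. The function $f$ is affine with slope at
most $UW$, and $0\le\Theta(h)\le FUh\le UhW/20$ for real $h\ge1$. Therefore
\[
 f\big(\tfrac34\ell^s\big)\le\big(\tfrac34\cdot\tfrac54-1\big)T<0
 \et
 f\big(\tfrac9{10}\ell^s\big)\ge
 \big(\tfrac9{10}\cdot\tfrac{19}{20}\cdot\tfrac65-1\big)T>0.
\]
The least $h\equiv1\bmod\Delta$ with $f(h)\ge0$ thus satisfies
$\frac34\ell^s<h\le\frac9{10}\ell^s+\Delta\le\ell^s$ and $f(h)<\Delta UW$.
Since $W\le100\ell^2V<h$, this choice works.
\end{proof}

Fix $v,m,w_0,w_1$ as in Lemma \ref{start}, with $|w_1|$ large enough in terms
of $b$ and $D$ (as specified below), and fix odd primes $\ell_0\mid q_0$ and
$\ell_1\mid q_1$. Let $w'$ and $w$ be words of the same length $N>m$, both
beginning with $d_2$. We say that $(w',w)$ is \emph{admissible} if
$x(w')=p'/q'$ and $x(w)=p/q$ are adjacent, $q'<q$, $b^N\le q^8$, and each of
$q,q'$ is divisible by $\ell_0$ or $\ell_1$. The pair $(w_0,w_1)$ is
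admissible. The next lemma produces a new admissible pair with a prescribed
block of digits at a prescribed place.

\begin{lemma}\label{step}
There is a constant $\lambda_0$ with the following property. Let $(w',w)$ be
admissible, with the notation above. Let $Z_0$ be a word of length at most
$3N$, and let $T_0\ge q^{\lambda_0}$ be an integer. Then there are a word $Y$,
a word $w''$ and an integer $k$ such that
\begin{itemize}
\item[(a)] $Y$ ends with $d_1$ and has no four consecutive equal letters;
\item[(b)] $w''$ is a product of copies of $w$ and of $Z=Z_0Yw'$, and begins
with $w^{T_0}Z$;
\item[(c)] $(w^k,w'')$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
Put $B=b^N$, and let $u_0$ be the greatest common divisor of the differences
of elements of $D$. By B\'ezout's identity, there are two sums of equally many
elements of $D$, with repetitions allowed, which differ by $u_0$. Adding $b-1$
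such sums, we get integers $J\ge1$ and $\sigma_0$, depending only on $b$ and
$D$, such that each $\sigma_0+ju_0$ with $0\le j<b$ is a sum of exactly $J$
elements of $D$. Choose $H\in\{6J+4,6J+5\}$ so that $T=T_0+H$ is odd.

Start with the alternating word $Y=\cdots d_2d_1d_2d_1$ of length
$(H-1)N-|Z_0|\ge6JN$. Number its positions from the right, starting at $0$. We
allow arbitrary digits of $D$ at the positions
\[
 i+2N(3j+\bar\imath)\qquad(1\le i\le N,\ 0\le j<J),
\]
where $\bar\imath\in\{0,1,2\}$ is the residue of $i$ modulo $3$. These
positions are non-zero and at least $3$ apart, so (a) always holds. There are
$J$ of them in each class modulo $N$. Hence, starting from a suitable choice
of digits, we can change $(Z_0Y)_b$ by any multiple of $u_0$ modulo $B-1$.
Words of equal length represent integers that are congruent modulo $u_0$. So
we can arrange that $(Z_0Y)_b\equiv(w^{H-1})_b\bmod B-1$. The integers
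\[
 E=(Z)_b-(w^H)_b\et E'=(w')_b-(w)_b
\]
are then congruent modulo $B(B-1)$. By adjacency and \eqref{eq:x}, we have
$|E'|qq'=b^m(B-1)$. As $N>m$, it follows that $e=E/E'$ is an integer with
\[
 e\equiv1\bmod bq\et |e|\le B^H\le q^{8H}.
\]

One of $\ell_0,\ell_1$ divides $q'$, and so does not divide $q$. For
$\lambda_0$ large enough, Lemma \ref{poly} thus applies to $q,B,|e|,H,T$ and
gives $S_k=PQ$. For each monomial $X^j$ of $P$, consider the factor $w^H$ of
$w^k$ that is followed by exactly $j$ copies of $w$. These factors do not
overlap, and we let $w''$ be obtained by replacing each of them by $Z$. Since
$k-\deg P-H=T_0$, condition (b) holds. Moreover,
\[
 x(w'')-x(w)=\frac{EP(B)}{b^m(B^k-1)}=\frac{x(w')-x(w)}{\sigma},
 \qquad \sigma=\frac{Q(B)}{e}\in\bZ.
\]
We have $Q(0)=1$, $Q(1)\equiv1\bmod q$ and $q\mid B(B-1)$. Thus
$Q(B)\equiv1\bmod q$, and so $\sigma\equiv1\bmod q$. With the integer
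$\nu=q'(\sigma-1)/q$, we obtain $x(w'')=(p'+\nu p)/(q'+\nu q)$. This fraction
is adjacent to $p/q$, and its denominator is $q''=|\sigma|q'$. Finally,
$qq''\ge b^{T_0N}$ by (b), and $q\le b^{2N}$, so $q''\ge b^{(T_0-2)N}$. As
$k\le2(T_0+H)$, this gives $q''>q$ and $b^{kN}\le(q'')^8$ when $\lambda_0$ is
large enough.
\end{proof}

Convergents lie alternately on either side of their limit, so $Z_0$ must move
$x(w)$ in a prescribed direction. A long run of the digit $d_2$ prevents an
increase, and a long run of $d_1$ prevents a decrease. We now introduce a
quantity that keeps track of the formation of such runs.

Let $r\ge8$ and $L=a^{r-4}$, so that $L\ge2r$. Let $G$ be the set of words of
length $L$ of the form $d_2^rV$, where $V$ begins with $d_1$ and contains
neither $d_1^{r-1}$ nor $d_2^{r-1}$. Among the words beginning with
$d_2^rd_1$, the last condition excludes a proportion at most
$2La^{2-r}\le1/2$. Hence $|G|\ge a^{L-r-1}/2$. For a word $U$ of length $L$,
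put
\[
 \phi^+(U)=a^{-L}\,\big|\{V\in G\,;\,V\le U\}\big|
 \et \phi^-(U)=\phi^+(\widetilde U).
\]
Here the order is lexicographic, and $\widetilde U$ is obtained by applying
the order-reversing bijection of $D$ to each letter. Note that $\phi^+(U)=0$
unless $U$ begins with $d_2^r$, and $\phi^-(U)=0$ unless $U$ begins with
$d_1^r$.

For an infinite word $\uz$, let $\Phi_r(\uz)$ be the maximum of $\phi^+$ and
$\phi^-$ over its factors of length $L$. We say that $\uz$ is \emph{$r$-good}
if $\Phi_r(\uz)<a^{-r-1}/2$. In that case, no factor of length $L$ exceeds all
elements of $G$. So each occurrence of $d_2^r$ is followed by $d_1$, and is not
followed by $d_1d_2^{r-1}$. The same holds with $d_1$ and $d_2$ exchanged. In
particular,
\begin{equation}\label{eq:reset}
 \Phi_{r'}(\uz)=0\quad\text{if $\uz$ is $r$-good and $r'>r$.}
\end{equation}

\begin{lemma}\label{word}
Let $2r\le K\le L$ and $t\ge0$ be integers, let $\varepsilon=\pm1$, and let
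$\uz=z_1z_2\cdots$ be $r$-good. There is a word $Z_0$ of length at most
$t+K+2$, beginning with $z_1\cdots z_t$, such that
\begin{equation}\label{eq:move}
 b^{-t-K-2}\le\varepsilon\big((0.Z_0\uy)_b-(0.\uz)_b\big)\le b^{-t}
\end{equation}
for every infinite word $\uy$. If $\uy$ does not begin with four equal
letters, then also
\begin{equation}\label{eq:cost}
 \Phi_r(Z_0\uy)\le\max\{\Phi_r(\uz)+2a^{-K},\ \Phi_r(\uy)\}.
\end{equation}
\end{lemma}

\begin{proof}
We treat $\varepsilon=1$, the other case being symmetric. For $d\ne d_2$, let
$d^+$ be the successor of $d$ in $D$. Call an index $j\in(t,t+K]$ \emph{safe}
if $z_j\ne d_2$ and the word $z_{t+2}\cdots z_{j-1}z_j^+$, taken to be empty
when $j=t+1$, does not contain $d_2^r$.

Safe indices exist. The first $j>t$ with $z_j\ne d_2$ is safe if $j\le t+r$.
Otherwise $z_{t+1}\cdots z_{t+r+1}=d_2^rd_1$, since $\uz$ is $r$-good. Then the
next index with $z_j\neq d_2$ is at most $t+2r$, and it is safe. Let $j$ be the
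largest safe index, and put
\[
 Z_0=z_1\cdots z_{j-1}\,z_j^+\,d_1^f\,d_2,\qquad f=\min\{r-1,\ t+K+1-j\}\ge1.
\]
The upper bound in \eqref{eq:move} is clear. Since $u\le b-1$, the lower bound
follows from
\[
 (0.Z_0\uy)_b-(0.\uz)_b\ge b^{-j}-u\sum_{i>j}b^{-i}+ub^{-j-f-1}\ge b^{-j-f-1}.
\]

For $i\ge0$, let $U$ and $U'$ be the factors of $\uz$ and of $Z_0\uy$ at
positions $i+1,\dots,i+L$. If $i\ge j$, then either $U'$ is a factor of $\uy$,
or it does not begin with $r$ equal letters. So $\phi^\pm(U')\le\Phi_r(\uy)$.
If $i<j$, then $U'\ge U$, and so $\phi^-(U')\le\phi^-(U)$. If $t<i<j$, then
$\phi^+(U')=0$, because $j$ is safe and $f\ge1$.

It remains to show that $\phi^+(U')\le\phi^+(U)+2a^{-K}$ when $i\le t$. For
this, it suffices that each $V=V_{i+1}\cdots V_{i+L}\in G$ with $U<V\le U'$
shares its first $K$ letters with $U$ or with $U'$. Suppose that $V$ does not.
Then $j\le i+K$, the word $V$ agrees with $U$ before position $j$, and
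$V_j\in\{z_j,z_j^+\}$.

If $V_j=z_j^+$, then $V\le U'$ forces $V$ to agree with $U'$ up to position
$\min\{j+f,i+L\}$. Thus $j+f<i+K$, so $f=r-1$ and $V$ contains $d_1^{r-1}$.
This is impossible.

If $V_j=z_j$, let $j'$ be the first position where $V$ and $U$ differ. Then
$j<j'\le i+K\le t+K$ and $V_{j'}>z_{j'}$. The word
$z_{t+2}\cdots z_{j'-1}V_{j'}$ is a factor of $V$ that omits the first letter
of $V$, so it does not contain $d_2^r$. This remains true when $V_{j'}$ is
lowered to $z_{j'}^+$. Hence $j'$ is safe, against the choice of $j$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (ii)}]
Let $(K_i)_{i\ge1}$ be the non-decreasing sequence of integers that takes each
value $K\ge K_1$ exactly $\lfloor a^{K-8}/K^2\rfloor$ times. Let $r_i$ be the
least integer with $a^{r_i-4}\ge K_i$. We fix $K_1$ so large that these
multiplicities are positive and that $r_i\ge\max\{8,m+1\}$ and $K_i\ge2r_i$ for
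all $i$. Our requirement on $w_1$ is that $|w_1|>aK_1$. Counting the terms
equal to $K_i-1$, we get $a^{K_i}\ll iK_i^2$. Thus $K_i\ll\log(i+1)$ and
\begin{equation}\label{eq:Ki}
 b^{-K_i}=(a^{K_i})^{-1/\delta}\gg\omega_i.
\end{equation}
For each value $r$ of the sequence $(r_i)$, we also have
\begin{equation}\label{eq:budget}
 \sum_{r_i=r}2a^{-K_i}\le2a^{-8}\sum_{K>a^{r-5}}K^{-2}
 <2a^{-r-3}\le\frac{a^{-r-1}}2.
\end{equation}

We construct words $w_i$ such that, for each $i\ge1$ and some power $w_i'$ of
$w_{i-1}$,
\begin{itemize}
\item[(A)] $(w_i',w_i)$ is admissible, and these two words share their first
$aK_i$ letters;
\item[(B)] $\Phi_{r_i}(\overline{w_{i-1}})$ and $\Phi_{r_i}(\overline{w_i})$
are at most $\sum_{j<i,\ r_j=r_i}2a^{-K_j}$.
\end{itemize}
This holds for $i=1$, since $\overline{w_0}$ and $\overline{w_1}$ have no run
of $r_1$ equal letters. Suppose that it holds for some $i$. Write
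$x(w_i)=p_i/q_i$, $N=|w_i|$, $K=K_i$ and $r=r_i$, and note that
$K\le L=a^{r-4}<aK<N$. Let $\tau$ be the least integer with
$b^{-m-\tau}\le\Psi(q_i)$, and write
\[
 \tau=T_0N+t\quad\text{with}\quad N\le t<2N.
\]
Since $b^N\le q_i^8$ and $\Psi(q_i)\le\exp(-q_i^\lambda)$, we have
$T_0\ge q_i^{\lambda_0}$ for a suitable constant $\lambda\ge2$.

By (B) and \eqref{eq:budget}, the word $\uz=\overline{w_i}$ is $r$-good. Lemma
\ref{word} with $\varepsilon=(-1)^i$ gives a word $Z_0$ of length at most $3N$
that begins with $w_i$. We apply Lemma \ref{step} to $(w_i',w_i)$, $Z_0$ and
$T_0$, and we set $w_{i+1}=w''$. This word begins with $w_i^2$, and
$2N\ge aK_{i+1}$, so (A) holds for $i+1$.

The words $w_i$, $w_i'$ and $Z$ share their first $L$ letters. So each factor
of length $L$ of $\overline{w_{i+1}}$ is a factor of $\overline{w_i}$ or of
$Z\,\overline{w_i'}=Z_0\uy$, where $\uy=Y\,\overline{w_{i-1}}$. As $Y$ ends
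with $d_1$ and $w_{i-1}$ begins with $d_2$, no run of four equal letters of
$\uy$ starts inside $Y$. Hence $\Phi_r(\uy)=\Phi_r(\overline{w_{i-1}})$, and
\eqref{eq:cost} yields
\[
 \Phi_r(\overline{w_{i+1}})\le\sum_{j\le i,\ r_j=r}2a^{-K_j}.
\]
This proves (B) for $i+1$ if $r_{i+1}=r$. If $r_{i+1}>r$, then (B) follows from
\eqref{eq:budget} and \eqref{eq:reset}. The induction is complete.

Since $w_{i+1}$ begins with $w_i^{T_0}Z_0$, the estimate \eqref{eq:move} gives
\[
 b^{-K_i-3}\,\Psi(q_i)\le
 (-1)^i\Big(\frac{p_{i+1}}{q_{i+1}}-\frac{p_i}{q_i}\Big)\le\Psi(q_i)
 \qquad(i\ge1).
\]
As $p_1/q_1>p_0/q_0$, the differences alternate in sign. So the fractions
$p_i/q_i\in C$ form a tail of the sequence of convergents of their limit
$\xi\in C$. By \eqref{eq:cf} and \eqref{eq:Ki}, we get
$\Psi(q_i)>|\xi-p_i/q_i|\gg\omega_i\Psi(q_i)$. The index $n$ of $p_i/q_i$ among
all convergents is at least $i$, so $\omega_i\ge\omega_n$, and we are done.
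\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{param}}]
After a shift of indices, we may assume that $Q_2\ge\exp(q_1^\lambda)$ and
$Q_{i+1}\ge\exp((b^3Q_i)^\lambda)$ for $i\ge2$. We construct admissible pairs
as above, with $1/(q_iQ_{i+1})$ in place of $\Psi(q_i)$, but we do not use
Lemma \ref{word}. Instead, writing $\overline{w_i}=z_1z_2\cdots$, we take
$Z_0=z_1\cdots z_td_1d_1$ if $z_{t+1}=d_2$, and $Z_0=z_1\cdots z_td_2d_2$
otherwise. The computation that proved \eqref{eq:move} now gives
\[
 b^{-m-\tau-2}\le\frac1{q_iq_{i+1}}\le b^{-m-\tau}.
\]
Thus $Q_{i+1}\le q_{i+1}\le b^3Q_{i+1}$, which allows the construction to
continue. The limit $\xi\in C$ satisfies $1/2<q_iq_{i+1}|\xi-p_i/q_i|<2$ for
large $i$, and so it is irrational. By Legendre's criterion, $p_i/q_i$ is then
a convergent of $\xi$. By \eqref{eq:cf}, the next convergent has denominator
larger than $q_{i+1}/4$. Hence each large denominator of a convergent of $\xi$
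lies in some interval $(q_i/4,q_i]$, and the theorem follows.
\end{proof}

\section{Proof of part (iii)}

We now assume the hypothesis of (iii). The function $\Psi^*$ will force each
purely periodic convergent to be modified at a place where its orbit under
multiplication by $b$ is extremal. The extremal values then move
monotonically, and we show that they run out of room. We need two simple
lemmas.

\begin{lemma}\label{coprime}
If two adjacent fractions lie in $C$, then one of their denominators is prime
to $b$.
\end{lemma}

\begin{proof}
Let $\ell^\nu$ be a prime power dividing $b$ modulo which the digits are
distinct. Let $p/q\in C$ be reduced, with $\gcd(q,b)>1$. Write
$p/q=(0.v\,\overline w)_b$ with words $v,w$ on $D$ and $|v|$ minimal. Then $v$
is not empty, and $v$ and $w$ end with different letters. So, in
\[
 \frac pq=\frac{(vw)_b-(v)_b}{b^{|v|}(b^{|w|}-1)},
\]
the power $\ell^\nu$ divides the denominator on the right but not the
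numerator. Thus $\ell\mid q$. Since adjacent fractions have coprime
denominators, the lemma follows.
\end{proof}

\begin{lemma}\label{avoid}
Among the words of length $n\ge r$, the proportion of those that do not
contain a given word of length $r$ is at most $3a^r/(n-r+1)$.
\end{lemma}

\begin{proof}
The number of occurrences in a random word has mean $E=(n-r+1)a^{-r}$.
Occurrences at two places at distance $j\ge1$ are independent if $j\ge r$, and
have joint probability at most $a^{-r-j}$ otherwise. So the variance is at
most $3E$, and Chebyshev's inequality applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (iii)}]
Fix an interval $[\alpha-\eta,\alpha]\subset(0,1)$, with $\eta>0$, that is
disjoint from $C\cup(1-C)$. Let $\pi(x)$ be the fractional part of $x-\alpha$.
Then
\begin{equation}\label{eq:gap}
 0<\pi(x)<1-\eta\quad\text{for each } x\in\pm C+\bZ.
\end{equation}

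\emph{Step 1: the function.} We set $\Psi^*(q)=\eta b^{-t(q)}$, where the
positive integers $t(q)$ are chosen recursively. We take $t(q)$ so large that
$\Psi^*(q)$ is smaller than $\Psi(q)$, than $\Psi^*(q-1)/(2q)$ if $q>1$, and
than the distance to $C$ of every fraction $p/q\notin C$. Then the intervals
\[
 I(q)=\Big[\frac1{2q\Psi^*(q)},\ \frac1{\Psi^*(q)}\Big]
\]
are pairwise disjoint. So there is at most one $q'<q$ with $q\in I(q')$. If it
exists and $\gcd(q,bq')=1$, we take $p$ with $pq'\equiv-1\bmod q$, and we
require in addition that $t=t(q)$ maximizes $\pi(b^tp/q)$. This is possible
because $\pi(b^tp/q)$ is a periodic function of $t\ge0$.

\emph{Step 2: monotonicity.} Suppose that $\xi\in C$ satisfies
\eqref{eq:impossible} for all large $n$, for some constant $c_3$. Put
$x_n=p_n/q_n$. Since $q_n$ grows at least exponentially, we have
$c_3\omega_nq_n\ge1$ for large $n$. In view of \eqref{eq:cf}, there is thus an
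$n_0$ such that, for $n\ge n_0$, the inequalities \eqref{eq:impossible} hold,
$x_n\in C$ and $q_n\in I(q_{n-1})$.

For $\varepsilon=\pm1$, let $\mathcal N_\varepsilon$ be the set of $n\ge n_0$
with $(-1)^n=\varepsilon$ and $\gcd(q_n,b)=1$. For such $n$, we have
$\varepsilon p_nq_{n-1}\equiv-1\bmod q_n$, and so
\[
 M_n:=\max_{t\ge0}\pi(\varepsilon b^tx_n)=\pi(\varepsilon b^{t(q_n)}x_n).
\]
Let $n<n'$ be in $\mathcal N_\varepsilon$. By \eqref{eq:cf}, the number
$\varepsilon(x_{n'}-x_n)$ lies between $|\xi-x_n|/2$ and $|\xi-x_n|$. Hence its
product with $b^{t(q_n)}$ lies between $\eta c_3\omega_n/2$ and $\eta$. By
\eqref{eq:gap}, we deduce that
\begin{equation}\label{eq:mono}
 M_{n'}\ge\pi(\varepsilon b^{t(q_n)}x_{n'})\ge M_n+\eta c_3\omega_n/2.
\end{equation}

\emph{Step 3: the remaining room.} Let $\mu$ be the uniform product measure on
the set of infinite words. A \emph{cylinder of length $l$} is the set of
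infinite words with a given prefix of length $l$. For $s\ge1$, put
\[
 E_s^\varepsilon=\big\{\uz\,;\ \pi(\varepsilon(0.\uz)_b)>M_n
 \text{ for all $n\in\mathcal N_\varepsilon$ with $n\le2^s$}\big\}
\]
and $\rho_s^\varepsilon=\mu(E_s^\varepsilon)$. Each of the sets
$E_s^\varepsilon$ and $E_{s-1}^\varepsilon\setminus E_s^\varepsilon$ is a union
of at most two intervals for the lexicographic order. So at most four
cylinders of a given length meet it without being contained in it.

In what follows, $s$ is large in terms of $\xi$ and $c_3$, while the implied
constants still depend only on $b$ and $D$. By Lemma \ref{coprime}, there is a
sign $\varepsilon=\varepsilon(s)$ for which $\mathcal N_\varepsilon$ has at
least $2^{s-3}$ elements in $(2^{s-1},2^s]$. Discard the first and the last of
them. For each of the remaining indices $n$, of which there are at least
$2^{s-4}$, let $\uz_n$ be obtained by deleting the first $t(q_n)$ digits from
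an expansion of $x_n$ on $D$. Let $L$ be the least integer with
$b^{-L}<\eta c_3\omega_{2^s}/2$. Then $b^{-L}<\eta$,
\[
 L\asymp s\et a^L\ll c_3^{-\delta}2^ss^2.
\]
By \eqref{eq:gap} and \eqref{eq:mono}, the cylinders of length $L$ containing
the words $\uz_n$ are distinct and lie in
$\mathcal J=E_{s-1}^\varepsilon\setminus E_s^\varepsilon$. Therefore
\begin{equation}\label{eq:first}
 \mu(\mathcal J)\ge2^{s-4}a^{-L}\gg c_3^\delta s^{-2}.
\end{equation}

Suppose that $\rho=\rho_s^\varepsilon\ge1/s$. Let $r$ and $l$ be the least
integers with $a^r\rho>4$ and $a^l\mu(\mathcal J)\ge1$. Both are $O(\log s)$.
The set $E_s^\varepsilon$ contains a cylinder of length $r$. Its defining word
occurs in none of the $\uz_n$ because, by the definition of $M_n$, no suffix of
$\uz_n$ belongs to $E_s^\varepsilon$. Moreover, $\mathcal J$ meets at most
$5a^l\mu(\mathcal J)$ cylinders of length $l$. Applying Lemma \ref{avoid} to
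the next $L-l$ letters, we get
\[
 2^{s-4}\le5a^l\mu(\mathcal J)\cdot\frac{3a^{r}a^{L-l}}{L-l-r+1}
 \ll\frac{\mu(\mathcal J)\,2^ss}{c_3^\delta\rho}.
\]
Together with \eqref{eq:first}, this shows that, whether or not $\rho\ge1/s$,
\[
 \rho_{s-1}^\varepsilon-\rho_s^\varepsilon=\mu(\mathcal J)
 \ge\frac{\gamma c_3^\delta}{s}\Big(\rho_s^\varepsilon+\frac1s\Big)
 \quad\text{for }\varepsilon=\varepsilon(s),
\]
where $\gamma>0$ depends only on $b$ and $D$.

Choose $c_3$ with $\gamma c_3^\delta\ge3$, and put
$\Pi_s=(\rho_s^{+1}+1/s)(\rho_s^{-1}+1/s)$, where the superscripts denote the
two signs. Both factors decrease with $s$, so the last inequality gives
$\Pi_{s-1}\ge(1+3/s)\Pi_s$ for all large $s$. It follows that $s^3\Pi_s$ is
bounded. This contradicts $\Pi_s\ge s^{-2}$.
\end{proof}

\end{document}
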